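\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\cW{{\mathcal W}}
\def\cS{{\mathcal S}}
\def\ov{\overline}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\sect}[1]{\bigskip{\bf\large \S #1}\nopagebreak\bigskip}
\newcommand{\punkt}[1]{\smallskip{\bf #1}}

\begin{document}

\begin{center}\Large\bf
Spectral decomposition of the hypergeometric system\\
of type $BC_N$ on the contour $\Re z_1=\dots=\Re z_N=1/2$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.} {\small
Neretin diagonalized the hypergeometric operator on the line $\Re z=1/2$.
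We solve the same problem for the Heckman--Opdam system of type $BC_N$,
for every $N$, every coupling constant $k>0$, and all real values of the two
remaining parameters. The joint spectrum has multiplicities up to $2^N$.
We list all its components and obtain an inversion formula whose density is a
product of $\Gamma$-functions. For $k>1$ there can be $L^2$-eigenfunctions
that do not come from Romanovski polynomials.}

\sect{1. Motivation and formulation of results.}

\punkt{1.1. The double index transform and several variables.}
The main result of Neretin's paper \cite{N1} (Theorems 1.1--1.2) is the
Plancherel theorem for the hypergeometric operator on the line $z=1/2+ix$.
The continuous spectrum has multiplicity 2, and the discrete spectrum corresponds to
the Romanovski polynomials. For later work on this operator, see \cite{N2}, \cite{AD}.
Here we prove the theorem in any number of variables.

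For the hypergeometric system of Heckman and Opdam \cite{HS}, the Plancherel theorem is known on the usual
real form $z_j>1$, where the joint spectrum is simple. It is due to Opdam \cite{Op} for
nonnegative root multiplicities, and to Honda, Oda and Shimeno \cite{HOS} for a wider
range of multiplicities of type $BC$. Other real forms and their regular solutions were
considered by Oshima and Shimeno \cite{OS}. For special multiplicities such
forms come from pseudo-Riemannian symmetric spaces, where the theory of
\cite{Del}, \cite{BS} applies. For $k=1$ our problem reduces to \cite{N1} by
determinants. We know of no earlier Plancherel theorem on our contour for $N>1$ and general $k$.

Parts of the answer have precursors in physics. The pairs in 1.5 are the two-particle bound
states of the $\sinh$--$\cosh$ model of Sutherland and R\"omer \cite{SR}. Our chains resemble the
boundary states of the sine-Gordon model, found by Mattsson and Dorey
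\cite{MD} by the bootstrap method. For the link between that model and operators of
type $BC$, see \cite{KS}.

\punkt{1.2. The operators.}
Fix $N\ge1$ and $k>0$. Put
$$
X=\{x\in\R^N:\ x_1>\dots>x_N\},\qquad
\omega(x)=\prod_{i<j}|x_i-x_j|^{2k},\qquad
[f,g]=\int_X fg\,\omega\,dx .
$$
We write $L^2=L^2(X,\omega\,dx)$ and $\langle f,g\rangle=[f,\ov g]$, and we identify functions
on $X$ with symmetric functions on $\R^N$. Let $\delta_j=\frac12+k(N-j)$ and
\begin{equation}
D=\sum_{j=1}^N\Bigl[\frac1\omega\,\frac{\partial}{\partial x_j}\,
\bigl(\tfrac14+x_j^2\bigr)\,\omega\,\frac{\partial}{\partial x_j}
+\frac{\alpha^2-\beta^2+4\alpha\beta x_j}{1+4x_j^2}+\delta_j^2\Bigr].
\tag{1.1}
\end{equation}
For $N=1$ this is the operator (2.1) of \cite{N1}. It belongs to a commutative family of
differential operators $D_P$, see 2.1. Here $P$ ranges over the symmetric polynomials in
$\nu_1^2,\dots,\nu_N^2$, and $D$ corresponds to
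$$E(\nu)=\nu_1^2+\dots+\nu_N^2.$$

\punkt{1.3. Eigenfunctions.}
For generic $\lambda\in\C^N$, the system $D_Pf=P(\lambda)f$ has a solution
$$
\phi_\lambda(x)=\prod_j x_j^{\lambda_j-\delta_j}\,(1+\dots),\qquad x_1>\dots>x_N>0,
$$
the Harish-Chandra series. The dots tend to $0$ as all $x_j/x_{j+1}$ and $x_N$ tend to $\infty$. Put
\begin{equation}
V_\nu=\sum_{w\in S_N}{\bf c}(-w\nu)\,\phi_{-w\nu},\qquad
{\bf c}(\lambda)=\prod_{i<j}\frac{\Gamma(\lambda_i-\lambda_j)}{\Gamma(\lambda_i-\lambda_j+k)} .
\tag{1.2}
\end{equation}
On the usual real form, such partial sums are the $\Theta$-spherical functions of
\'Olafsson and Pasquale, see \cite{Pas}. Let
$\Pi=\{\nu\in\C^N:\ \Re\nu_j>-1/(8N)\text{ for all }j\}$.

\smallskip

{\sc Proposition 1.1.} {\it The function $V_\nu(x)$ extends to a smooth symmetric function of
$x\in\R^N$ that satisfies $D_PV_\nu=P(\nu)V_\nu$ on $X$. It is holomorphic in
$(\nu,\alpha,\beta)\in\Pi\times\C^2$ and symmetric in $\nu$. This function and each of its
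$x$-derivatives grow at most polynomially in $\nu\in\Pi$, uniformly for bounded $\Re\nu$, $x$,
$\alpha$, $\beta$.}

\smallskip

Define a second family of eigenfunctions by
$$W_\nu(x;\alpha,\beta)=V_\nu(-x;\alpha,-\beta).$$
For $N=1$, these are the solutions $V_-$, $W_-$ of \cite{N1}.

\punkt{1.4. Inversion on a distant contour.}
Put
$$
T(z)=\frac{\Gamma(\frac12+\alpha+z)\Gamma(\frac12-\alpha+z)
\Gamma(\frac12+i\beta+z)\Gamma(\frac12-i\beta+z)}{2\pi\,\Gamma(2z)\Gamma(2z+1)},
$$
$$
g_-(z)=\frac{\Gamma(k+z)\Gamma(k-z)}{\Gamma(z)\Gamma(-z)},\qquad
g_+(z)=\frac{\Gamma(z+k)\Gamma(z+1-k)}{\Gamma(z)\Gamma(z+1)},
$$
\begin{equation}
G(z,z')=g_-(z-z')\,g_+(z+z'),\qquad
\mu(\nu)=\prod_jT(\nu_j)\prod_{i<j}G(\nu_i,\nu_j).
\tag{1.3}
\end{equation}

{\sc Theorem 1.2.} {\it Let $\alpha,\beta\in\C$ and $\eta>1+k+|\alpha|+|\beta|$.
For $f\in C_c^\infty(X)$,}
\begin{equation}
f(x)=\frac1{N!\,(2\pi i)^N}\int_{\Re\nu_1=\dots=\Re\nu_N=\eta}
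V_\nu(x)\,[f,W_\nu]\,\mu(\nu)\,d\nu_1\dots d\nu_N .
\tag{1.4}
\end{equation}

\punkt{1.5. The spectrum and the density.}
Now let $\alpha\ge0$, $\beta\in\R$. This covers all real parameters, since $D$ does not change under
$(\alpha,\beta)\mapsto(-\alpha,-\beta)$.

A {\it chain} is a sequence $c_1>\dots>c_p>0$, possibly empty, such that
$\alpha-\frac12-c_1\in\Z_{\ge0}$ and, for each $j<p$,
\begin{equation}
c_j-c_{j+1}\in\{k,k+1,\dots\}\qquad\text{or}\qquad
c_j+c_{j+1}\in\{k-1,k-2,\dots\}.
\tag{1.5}
\end{equation}
A {\it pair} is $(\theta+iy,\theta-iy)$, where $y\in\R$ and $\theta=(k-m)/2$ for an integer $m$
with $1\le m<k$.

Let $\Omega$ be the set of all points
\begin{equation}
\nu=(c_1,\dots,c_p;\ \theta_1+iy_1,\theta_1-iy_1,\dots,\theta_q+iy_q,\theta_q-iy_q;\
is_1,\dots,is_n),
\tag{1.6}
\end{equation}
$$
p+2q+n=N,\qquad y_1>\dots>y_q>0,\qquad s_1>\dots>s_n>0,
$$
composed of a chain, $q$ pairs, and $n$ {\it free} coordinates. It has finitely many
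components. On each of them we take the measure $d\nu=(2\pi)^{-q-n}\,dy\,ds$; a one-point component has
mass 1. For $\sigma\in\{\pm1\}^n$, the point $\sigma\nu$ is obtained by replacing $s_j$ with
$\sigma_js_j$.

The density $M(\nu)$ is the product (1.3) for $\mu(\nu)$ with two changes. First, the factors that
involve only the chain are replaced by
\begin{equation}
M(c)=\prod_{j=1}^p\ \res_{z=c_j}\Bigl(T(z)\prod_{i<j}G(z,c_i)\Bigr).
\tag{1.7}
\end{equation}
Each $c_j$ is a simple pole here (Lemma 4.1). Second, for each pair the factor $g_+(2\theta)$ is replaced by
$$
\res_{z=k-m}g_+(z)=\frac{(-1)^{m-1}\,\Gamma(2k-m)}{(m-1)!\,\Gamma(k-m)\Gamma(k-m+1)} .
$$
All the remaining factors are finite and nonzero for almost all $y$, $s$.

\punkt{1.6. The Plancherel theorem.}
Denote by $\cS$ the space of smooth symmetric compactly supported functions on $\R^N$.

\smallskip

{\sc Theorem 1.3.} {\it Let $N\ge1$, $k>0$, $\alpha\ge0$, $\beta\in\R$.}

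a) {\it For $f\in C_c^\infty(X)$,}
\begin{equation}
f(x)=\int_\Omega\ \sum_{\sigma\in\{\pm1\}^n}
V_{\sigma\nu}(x)\,[f,W_{\sigma\nu}]\,M(\sigma\nu)\,d\nu .
\tag{1.8}
\end{equation}

b) {\it For almost all $\nu\in\Omega$ there is a unique $2^n\times2^n$ matrix $R(\nu)$ with
\begin{equation}
M(\sigma\nu)\,W_{\sigma\nu}=\sum_{\sigma'}R_{\sigma\sigma'}(\nu)\,\ov{V_{\sigma'\nu}},
\tag{1.9}
\end{equation}
and it is Hermitian and positive definite. The transform
$\widehat f_\sigma(\nu)=[f,\ov{V_{\sigma\nu}}]$ extends to a unitary operator from $L^2$ onto
the Hilbert space $\mathcal H$ of all measurable vector functions $\xi$ on $\Omega$ with}
$$
\|\xi\|^2=\int_\Omega\sum_{\sigma,\sigma'}\ov{\xi_\sigma(\nu)}\,R_{\sigma\sigma'}(\nu)\,
\xi_{\sigma'}(\nu)\,d\nu<\infty .
$$

c) {\it The operator $D$ is essentially self-adjoint on $\cS$, and the transform takes its closure to
multiplication by $E(\nu)$. Also $\widehat{D_Pf}=P\widehat f$ for all $P$ and $f\in C_c^\infty(X)$.}

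\smallskip

{\sc Corollary 1.4.} {\it The functions $V_c$, where $c$ ranges over the chains of length $N$, form an
orthogonal basis of the span of all $L^2$-eigenfunctions of the closure of $D$. Moreover, $W_c$ is proportional to
$V_c$, and $[V_c,W_c]=1/M(c)$.}

\smallskip

{\sc Remark.} For $N=1$ there are no pairs, and we get Theorems 1.1--1.2 of \cite{N1}, written in the
basis $V_{\pm is}$. For $N>1$, the set $\Omega$ reduces to the component $n=N$
if and only if $\alpha\le1/2$ and $k\le1$.

\smallskip

{\sc Remark.} Chains that use only the first alternative in (1.5) give the eigenvalues of the
multivariate Romanovski polynomials. The second alternative gives others. For instance, let $N=2$
and $k<2\alpha<2k-1$. Then $(\alpha-\frac12,\,k-\alpha-\frac12)$ is a chain, although no
Romanovski polynomial is square integrable.

\smallskip

{\sc Remark.} Up to conjugation and an additive constant, $D$ generates the Hua--Pickrell
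diffusion, see \cite{AV}. By Theorem 1.3 and Proposition 4.3, the kernel of $e^{uD}$, $u>0$, is the
integral (1.4) with $[f,W_\nu]$ replaced by $e^{uE(\nu)}W_\nu(x')$.

\punkt{1.7. Further structure of the paper.}
In \S2 we prove Proposition 1.1 and derive a difference equation in $\nu$. In \S3 this equation
gives (1.4) up to a constant; the use of difference equations for inversion goes back to
Cherednik \cite{Che}. In \S4 we shift the contour, in the spirit of \cite{HO}, \cite{HOS}.
In \S5 we prove unitarity and evaluate the constant.

\sect{2. Construction of eigenfunctions.}

\punkt{2.1. The hypergeometric system.}
Let $\one=(1,\dots,1)$, and let $\cW$ be the group of signed permutations. Give the positive roots
$e_j$, $2e_j$, $e_i\pm e_j$ $(i<j)$ the multiplicities $k_a=2i\beta$, $\frac12-\alpha-i\beta$, $k$
respectively. Then $\rho=\frac12\sum_{a>0} k_aa=\delta-\alpha\one$. Put
$$
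L=\sum_j\frac{\partial^2}{\partial\tau_j^2}+\sum_{a>0}k_a\coth\frac{(a,\tau)}2\,\partial_a+(\rho,\rho).
$$
We use the following facts from \cite{HS}, Part I. For each $P$ there is a unique differential operator $L_P$
that commutes with $L$, has coefficients polynomial in the functions $\coth\frac{(a,\tau)}2$, and becomes
$P(\partial+\rho)$ when these functions $(a>0)$ are replaced by 1. These operators commute and are
$\cW$-invariant. For generic $\lambda$ the system $L_Pf=P(\lambda)f$ has the basis of solutions
$\Phi_{w\lambda}$, $w\in\cW$. Here $\Phi_\lambda$ is $e^{(\lambda-\rho,\tau)}$ times a power series in
the $e^{-(a,\tau)}$ with constant term 1, convergent for $\Re\tau_1>\dots>\Re\tau_N>0$.

Set
$$
\tau_j=t_j+\frac{i\pi}2,\qquad x_j=\frac12\sinh t_j,\qquad
\psi(x)=\prod_j\bigl(\tfrac14+x_j^2\bigr)^{-\alpha/2}e^{\beta\arctan2x_j}.
$$
Then $z_j=\cosh^2(\tau_j/2)=\frac12+ix_j$, and a direct calculation gives $D=\psi L\psi^{-1}$. We define
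$$
D_P=\psi L_P\psi^{-1},\qquad
\phi_\lambda=e^{-N\pi\beta/2}\,(4i)^{(\rho-\lambda,\one)}\,\psi\,\Phi_\lambda .
$$
The operator $D$ equals its transpose with respect to $[\cdot,\cdot]$. It is real for real
$\alpha,\beta$. It is unchanged under $(x,\beta)\mapsto(-x,-\beta)$, where $x\mapsto-x$ means
$\tau\mapsto i\pi\one-\tau$. By uniqueness, every $D_P$ with real $P$ has these three properties.

We also need Opdam's function $\mathcal G_\lambda(t)$ of type $A_{N-1}$ with multiplicity $k$, see \cite{Op}.
We extend it to $\lambda\in\C^N$, $t\in\R^N$ by the rule
$\mathcal G_\lambda(t+u\one)=e^{u(\lambda,\one)}\mathcal G_\lambda(t)$. It is entire in $\lambda$ and
analytic in $t$. Its $t$-derivatives of order $d\ge0$ are $O((1+|\lambda|)^d)$ for bounded $t$ and
$\Re\lambda$ (\cite{Sch}, \S3). Its average $F_\lambda(t)$ over permutations of $t$ is symmetric in $\lambda$ and satisfies
\begin{equation}
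F_\lambda(0)=1,\quad F_{\rho^A}\equiv1,\quad
C_kF_\lambda=\sum_{w\in S_N}{\bf c}(w\lambda)\Phi^A_{w\lambda},\quad
C_k=\prod_{j=1}^N\frac{\Gamma(k)}{\Gamma(jk)} .
\tag{2.1}
\end{equation}
Here $\rho^A_j=k(N+1-2j)/2$, and $\Phi^A_\lambda$ is the Harish-Chandra series of type $A$.

\punkt{2.2. A first order system.}
Consider the following equations for a vector $(\Psi_w)_{w\in\cW}$, where $\xi\in\R^N$ and $s_a$ is the
reflection in $a$:
\begin{multline}
\partial_\xi\Psi_w=(w\lambda,\xi)\Psi_w\\
-\frac12\sum_{a>0}k_a(a,\xi)\Bigl[\coth\frac{(a,\tau)}2\,(\Psi_w-\Psi_{s_aw})
-\sgn(w^{-1}a)\,\Psi_{s_aw}\Bigr].
\tag{2.2}
\end{multline}
They are the eigenvalue equations for the Cherednik operators, written for the translates
$\Psi_w(\tau)=\Psi_e(w^{-1}\tau)$ of one function. The system is compatible, and it is invariant under
$\Psi_w(\tau)\mapsto\Psi_{vw}(v\tau)$, $v\in\cW$. For any solution, $\sum_w\Psi_w$ satisfies
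$L_Pf=P(\lambda)f$. See \cite{Mat} and \cite{Op}, \S3.

The main point is that the equation for $\xi=\one$ contains only roots with $(a,\one)>0$. For these roots
$\coth\frac{(a,\tau)}2$ is smooth at all $t\in\R^N$. So this equation has no singularities on our contour.

Replacing these cotangents by 1 in (2.2), we get a limit system. It has the solution
$$
\Psi^0_w(t)=e^{(\rho^A-\rho,t)}\,\mathcal G_\lambda(w^{-1}t)\quad(w\in S_N),\qquad
\Psi^0_w=0\quad(w\notin S_N).
$$
Indeed, for $w\in S_N$ we obtain the system (2.2) of type $A$. If $w\notin S_N$ and $s_aw\in S_N$, then
$(a,\one)>0$ and $w^{-1}a<0$, so $\Psi_{s_aw}$ enters with coefficient zero.

\punkt{2.3. Proof of Proposition 1.1.}
Let $\lambda=-\nu$, $\nu\in\Pi$. The equation for $\xi=\one$ has the form
$$
\partial_\one\Psi=\bigl((\lambda-\rho,\one)+A+B(t)\bigr)\Psi ,
$$
where the constant matrix $A$ comes from the limit system, and $A\Psi^0=0$. The matrix $B$ does not depend on $\nu$.
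For bounded $t$ and $u\ge0$, the matrix $B(t+u\one)$ and all its derivatives are $O(e^{-u})$.

An off-diagonal entry of $A$ links $w$ to $s_aw$ only if $w^{-1}a>0$, that is, only if $s_aw$ is longer
than $w$. So $A$ is triangular, and its off-diagonal entries do not depend on $\nu$. Its diagonal entries are
$(w\lambda-\lambda,\one)=2\sum_{j\in I}\nu_j$ with $I\subset\{1,\dots,N\}$. Their real parts exceed
$-1/4$. Solving the triangular system successively, we get
$$
\|e^{-uA}\|\le Ce^{u/2},\qquad u\ge0,\quad \nu\in\Pi,
$$
with $C$ independent of $\nu$. Consider the Volterra equation
\begin{equation}
Y(u,t)=\Psi^0(t)-\int_u^\infty e^{(u-v)A}B(t+v\one)\,Y(v,t)\,dv,\qquad u\ge0 .
\tag{2.3}
\end{equation}
Its kernel and the $t$-derivatives of the kernel are $O(e^{-(u+v)/2})$, uniformly in $\nu$. Hence the
$l$-th term of the Neumann series is at most $\|\Psi^0(t)\|\,C^l/l!$, and the series can be differentiated
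termwise. Thus (2.3) has a unique solution bounded in $u$. It is smooth in $t$ and holomorphic in
$\nu,\alpha,\beta$, and it inherits the polynomial bounds for $\mathcal G_\lambda$. Also
$Y-\Psi^0=O(e^{-u})$, together with $t$-derivatives.

Put $\Psi(t)=Y(0,t)$. By uniqueness, $\Psi(t+u\one)=e^{u(\lambda-\rho,\one)}Y(u,t)$, so $\Psi$ satisfies (2.2)
for $\xi=\one$. Uniqueness also gives $\Psi_{vw}(vt)=\Psi_w(t)$ for $v\in S_N$.

Now take any $\xi$, and let the $t_j$ be distinct. Let $Z$ be the difference of the two sides of (2.2). By
compatibility, $Z$ satisfies the equation for $\xi=\one$. Since $\Psi^0$ solves the limit system,
$e^{-u(\lambda-\rho,\one)}Z(t+u\one)=O(e^{-u})$. This function therefore solves (2.3) with $\Psi^0$ replaced
by 0, and so it vanishes. Thus $\Psi$ solves the whole system (2.2).

We define
$$
V_\nu(x)=\frac{C_k}{N!}\,e^{-N\pi\beta/2}\,4^{(\nu+\rho,\one)}\,\psi(x)\sum_{w\in\cW}\Psi_w(t).
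$$
For $x_j>0$ and $u\to+\infty$ we have
\begin{equation}
V_\nu(e^ux)=e^{-u(\nu+\delta,\one)}
\Bigl(C_k\,(x_1\cdots x_N)^{-(1+k(N-1))/2}F_{-\nu}(\ln x)+O(e^{-u})\Bigr).
\tag{2.4}
\end{equation}
It remains to verify (1.2), which implies the symmetry in $\nu$. Take a generic $\nu\in i\R^N$ and expand $V_\nu$ in the
basis $\phi_{-w\nu}$, $w\in\cW$. The function $\phi_{-\nu}$ satisfies (2.4) with $\Phi^A_{-\nu}$ in place of
$C_kF_{-\nu}$. The functions $e^{-u(w\nu,\one)}\Phi^A_{-w\nu}(\ln x)$ are linearly independent and almost
periodic in $u$. So (2.4) and (2.1) determine all the coefficients, and we get (1.2).
Analytic continuation in $\nu$ completes the proof. \hfill$\square$

\punkt{2.4. The difference equation.}
Put $\mu_+(\nu)=\prod_jT(\nu_j)\prod_{i<j}g_+(\nu_i+\nu_j)$ and
$$
U_j^\pm(\nu)=\prod_{l\ne j}\frac{\nu_j-\nu_l\pm k}{\nu_j-\nu_l},\qquad
Q_j(\nu)=\frac{\mu_+(\nu+e_j)}{\mu_+(\nu)},\qquad p_r(x)=\sum_jx_j^r .
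$$

{\sc Lemma 2.1.} {\it There is a rational function $b(\nu)$ such that, for generic $\nu$ with all
$\Re\nu_j>1$,}
\begin{align*}
(p_1-b)\,V_\nu&=\sum_j\bigl(U_j^-\,V_{\nu-e_j}-U_j^+Q_j\,V_{\nu+e_j}\bigr),\\
(p_1-b)\,W_\nu&=-\sum_j\bigl(U_j^-\,W_{\nu-e_j}-U_j^+Q_j\,W_{\nu+e_j}\bigr).
\end{align*}

{\sc Proof.} Let
$$
{\bf c}_+(\lambda)=\prod_j\frac{\Gamma(\lambda_j)\Gamma(\lambda_j+\frac12)}
{\Gamma(\lambda_j+\frac12-\alpha)\Gamma(\lambda_j+\frac12+i\beta)}
\prod_{i<j}\frac{\Gamma(\lambda_i+\lambda_j)}{\Gamma(\lambda_i+\lambda_j+k)},
$$
and $a_j(\lambda)={\bf c}_+(\lambda)/{\bf c}_+(\lambda+e_j)$. The hypergeometric function
$\mathcal F_\lambda=\sum_{w\in\cW}{\bf c}(w\lambda){\bf c}_+(w\lambda)\Phi_{w\lambda}$ satisfies Chalykh's
equation \cite{Cha}
$$
\sum_{j,\pm}U_j^+(\pm\lambda)\,a_j(\pm\lambda)\,(\mathcal F_{\lambda\pm e_j}-\mathcal F_\lambda)
=\sum_j(2\cosh\tau_j-2)\,\mathcal F_\lambda .
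$$
For arbitrary complex multiplicities, see \cite{DE}, \S4. For generic $\lambda$, the terms with different $w$
have exponents in different classes modulo $\Z^N$. So the partial sum over $w\in S_N$ satisfies the same equation.
Up to a factor independent of $\lambda$, this partial sum is $(4i)^{(\lambda,\one)}{\bf c}_+(\lambda)V_{-\lambda}$.

Put $\lambda=-\nu$, and use $2\cosh\tau_j=4ix_j$ and $a_j(\nu)\,a_j(-\nu-e_j)=16\,Q_j(\nu)$. We get the first
identity, with
$$
b=\frac1{4i}\Bigl(2N-\sum_{j,\pm}U_j^+(\pm\nu)\,a_j(\pm\nu)\Bigr).
$$
It holds for $x_N>0$, and hence on $X$ by analyticity.

For real $\alpha,\beta,\nu$ the functions $V_\nu$ are real, so $b$ is real. On the other hand, the formula for $b$ gives
$\ov{b(\nu;\beta)}=-b(\nu;-\beta)$. Hence $b$, a polynomial in $\alpha,\beta$, is odd in $\beta$. Since $Q_j$ is even in $\beta$,
the substitution $(x,\beta)\mapsto(-x,-\beta)$ gives the second identity. \hfill$\square$

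\sect{3. Inversion up to a constant.}

Denote the right-hand side of (1.4) by $Jf(x)$. We have $E(\nu)^l[f,W_\nu]=[D^lf,W_\nu]$, and
$|E(\nu)|\ge|\Im\nu|^2-|\Re\nu|^2$. By Proposition 1.1, $[f,W_\nu]$ therefore decreases faster than any power of
$|\nu|$ for bounded $\Re\nu$. By Stirling's formula, $T$ and $g_\pm$ have polynomial growth in vertical
strips, away from their poles. So $J$ is a continuous operator $C_c^\infty(X)\to C^\infty(X)$, and it commutes with $D$.
It does not depend on $\eta$, and it is entire in $\alpha,\beta$.

\smallskip

{\sc Proposition 3.1.} {\it $Jf=\gamma f$, where $\gamma=\gamma(\alpha,\beta)$ is an entire function.}

\smallskip

{\sc Proof.} Fix $x$ and $f$, and put
$$
Z_j(\nu)=U_j^+(\nu)Q_j(\nu)\mu(\nu)
\bigl(V_\nu(x)\,[f,W_{\nu+e_j}]+V_{\nu+e_j}(x)\,[f,W_\nu]\bigr).
$$
The functional equation of $\Gamma$ gives
$(U_j^-\mu)(\nu+e_j)=(U_j^+Q_j\mu)(\nu)$. Hence, by Lemma 2.1,
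$$
\mu(\nu)V_\nu(x)\bigl(p_1(x)[f,W_\nu]-[p_1f,W_\nu]\bigr)=\sum_j\bigl(Z_j(\nu-e_j)-Z_j(\nu)\bigr).
$$
Let $\eta-1\le\Re\nu_j\le\eta$, and $\Re\nu_l=\eta$ for $l\ne j$. The factor $\mu_+(\nu+e_j)$ of $Z_j$ is
holomorphic there. The difference $v=\nu_j-\nu_l$ enters through
$$
\frac{v+k}{v}\,g_-(v)=\frac{\Gamma(k+1+v)\Gamma(k-v)}{\Gamma(1+v)\Gamma(-v)},
$$
which is holomorphic for $-1\le\Re v\le0$. So $Z_j(\nu-e_j)$ and $Z_j(\nu)$ have equal integrals over our contour.
Thus $J$ commutes with multiplication by $p_1$.

The double commutator of $D$ with $p_1$ and $p_r$ is multiplication by $2r(p_{r+1}+\frac14p_{r-1})$. By induction, $J$
commutes with all $p_r$. The functions $p_1,\dots,p_N$ are global coordinates on $X$, and the distribution
$f\mapsto Jf(x)$ is annihilated by all $p_r-p_r(x)$. Hence $Jf(x)=\gamma(x)f(x)$ with smooth $\gamma$. Finally,
$DJ=JD$ forces the gradient of $\gamma$ to vanish. \hfill$\square$

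\sect{4. Shift of the contour.}

From now on $\alpha\ge0$, $\beta\in\R$. We decrease the common real part $\eta$ of the variables to 0. No genericity of
the parameters is assumed.

\punkt{4.1. Poles in one free variable.}
Allow arbitrary complex free coordinates $z_1,\dots,z_n$ in (1.6), and define $M$ by the rule of 1.5. Then
\begin{equation}
M=M'\,\prod_jH(z_j)\prod_{i<j}G(z_i,z_j),
\tag{4.1}
\end{equation}
where $M'$ is the density of the chain and the pairs alone, and
$$
H(z)=T(z)\prod_{i=1}^pG(z,c_i)\prod_{l=1}^qG(z,\theta_l+iy_l)\,G(z,\theta_l-iy_l).
$$

{\sc Lemma 4.1.} {\it Consider the strip $0\le\Re z<\min(c_p,\theta_1,\dots,\theta_q)$, which is a half-plane if $p=q=0$.
The factor of $H$ coming from the pairs is holomorphic in the strip, with polynomial growth in $\Im z$ and $y$.
The poles of $T(z)\prod_iG(z,c_i)$ in the strip are simple. They are exactly the points $z>0$ of the strip for which
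$(c_1,\dots,c_p,z)$ is a chain.}

\smallskip

{\sc Proof.} A pair with $2\theta=k-m$ contributes $g_m(z-\theta-iy)\,g_m(z-\theta+iy)$, where
\begin{multline*}
g_m(v)=g_-(v)\,g_+(v+k-m)\\
=\frac{\Gamma(k+v)\Gamma(k-v)\Gamma(v+2k-m)}
{\Gamma(-v)\Gamma(v+k-m)\Gamma(v+k-m+1)\prod_{l=1}^{m-1}(v-l)} .
\end{multline*}
This function is holomorphic and of polynomial growth for $-k/2\le\Re v\le0$. The first assertion follows.

Put $\Lambda_0(z)=\Gamma(\frac12-\alpha+z)$ and $\Lambda_i(z)=\Gamma(z+k-c_i)\,\Gamma(z+1-k+c_i)$. Up to a
factor that has no poles or zeros in the strip, $T(z)\prod_iG(z,c_i)$ equals
$$
\frac{\Lambda_p(z)}{\Gamma(2z)}\ \prod_{i=1}^p\frac{\Lambda_{i-1}(z)}{\Gamma(z-c_i)} .
$$
In the half-plane $\Re z\ge0$, the first factor of $\Lambda_i$ has poles only if $c_i\ge k$, and the second only if
$c_i\le k-1$. So at most one of them has poles there.

The definition of a chain says exactly that the positive decreasing numbers $c_i$ are poles of $\Lambda_{i-1}$.
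Therefore the singular factor of $\Lambda_{i-1}$ is $\Gamma(z-c_i-l)$ for an integer $l\ge0$. The ratio
$$
\frac{\Gamma(z-c_i-l)}{\Gamma(z-c_i)}=\frac1{(z-c_i-1)\cdots(z-c_i-l)}
$$
has no poles or zeros in the strip. Only the poles of $\Lambda_p$ remain, and a possible pole at $z=0$ is
cancelled by $1/\Gamma(2z)$. \hfill$\square$

\punkt{4.2. Crossing one line.}
Let $a,b\in\{0,1\}$. Let $h(u_1,\dots,u_n)$ be holomorphic and rapidly decreasing for $|\Re u_j|<3\epsilon$. Put
\begin{equation}
\mathcal E(u)=h(u)\prod_ju_j^{-a}\prod_{i<j}\frac{(u_i-u_j)^2}{(u_i+u_j)^b}.
\tag{4.2}
\end{equation}
A {\it pattern} consists of at most $a$ marked indices and a set of disjoint pairs of unmarked indices.
The set of pairs must be empty if $b=0$. All integrals below are taken with $du/2\pi i$.

\smallskip

{\sc Lemma 4.2.} {\it The integral of $\mathcal E$ over $\Re u_1=\dots=\Re u_n=\epsilon$ is a sum with one term for each
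pattern. To get this term, take the residue at $u_j=0$ for a marked $j$ and at $u_i=-u_j$ for each pair.
Then integrate over $u_j\in i\R$ for each pair and over $\Re u_l=-2\epsilon$ for the other variables. The
integrands are holomorphic near their contours.}

\smallskip

{\sc Proof.} Move $u_1$ from $\Re u_1=\epsilon$ to $\Re u_1=-2\epsilon$. We cross simple poles at $u_1=0$ if $a=1$,
and at $u_1=-u_j$ if $b=1$.

In the residue at $u_1=0$, each factor $u_l^{-a}$ becomes $u_l^{2-a-b}$. So no pole at $u_l=0$ remains. In the residue
at $u_1=-u_j$, the rational factors that contain $u_j$ combine to
$$
\pm4\,u_j^{2-2a}\prod_{l\ne1,j}(u_l^2-u_j^2)^{2-b}.
$$
This is a polynomial. So $u_j$ can be moved to $i\R$, and it takes part in no further poles.

In each term, repeat the procedure with the next variable that is still on the line $\Re u=\epsilon$. A variable
already on $\Re u=-2\epsilon$ gives a pole only at real part $2\epsilon$, which is not crossed. Each pattern thus
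arises exactly once. \hfill$\square$

\punkt{4.3. The complete shift.}

{\sc Proposition 4.3.} {\it Let $\chi$ be a symmetric holomorphic function on $\Pi$, rapidly decreasing for bounded
$\Re\nu$. For large $\eta$,}
\begin{equation}
\frac1{N!\,(2\pi i)^N}\int_{\Re\nu_j=\eta}\chi\,\mu\,d\nu_1\dots d\nu_N
=\int_\Omega\sum_\sigma\chi(\sigma\nu)M(\sigma\nu)\,d\nu .
\tag{4.3}
\end{equation}
{\it The functions $M(\sigma\nu)$ are bounded on $\Omega$ by a polynomial in $|\nu|$.}

\smallskip

{\sc Proof.} Call a number {\it critical} if it is an entry of a chain of length at most $N$ or the real part
of a pair. There are finitely many such numbers. For noncritical $\eta\ge0$ put
$$
I_\eta=\sum\frac1{2^q\,q!\,n!}\int_{\R^q\times\R^n}\chi(\nu)M(\nu)\,\frac{dy\,ds}{(2\pi)^{q+n}} .
$$
Here $\nu$ is the point (1.6) with the free coordinates $z_j=\eta+is_j$. The sum is over the chains and the ordered tuples
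$(\theta_1,\dots,\theta_q)$ with $p+2q\le N$, all of whose entries exceed $\eta$. For large $\eta$, $I_\eta$ is the left side of
(4.3). By symmetry, $I_0$ is the right side.

The function $g_-$ is holomorphic for $|\Re z|<k$ and has a double zero at 0. The poles of $g_+$ in $\Re z\ge0$ are
the positive numbers $k-m$, and they are simple. By Lemma 4.1 we can therefore move all $z_j$ in small steps
as long as $\eta$ meets no critical number. So $I_\eta$ is constant on each interval free of critical numbers, including
the one that contains $\eta=0$.

Let $\eta_0$ be critical and $\epsilon$ small. Take a term of $I_{\eta_0+\epsilon}$ and put $u_j=z_j-\eta_0$. By (4.1)
and Lemma 4.1 its integrand has the form (4.2), with $h$ rapidly decreasing in $u$ and $y$ together. Here $a=1$ if
$(c,\eta_0)$ is a chain, and $b=1$ if $\eta_0$ is the real part of a pair; otherwise they are 0.

Apply Lemma 4.2. A marked index extends the chain by $\eta_0$, and a pair of indices creates a pair with
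$\theta=\eta_0$. The residues are the densities $M$ prescribed in 1.5. By the cancellations in Lemma 4.2, the new
factors $M'$ are again continuous and of polynomial growth. The number of patterns with $e$ marked indices and $r$ pairs
is
$$
\frac{n!}{2^r\,r!\,(n-e-2r)!}.
$$
A multiset of real parts $\theta_l$ with multiplicities $r_1,r_2,\dots$ enters $I_\eta$ with total coefficient
$1/(2^qn!\prod r_i!)$. So we obtain every term of $I_{\eta_0-2\epsilon}$ with its correct coefficient.
Hence $I_\eta$ does not depend on $\eta$. \hfill$\square$

\smallskip

Taking $\chi(\nu)=V_\nu(x)[f,W_\nu]$, we obtain (1.8) with $\gamma f$ on the left side.

\sect{5. Unitarity.}

\punkt{5.1. The spectral measure of $D$.}
For $f,g\in C_c^\infty(X)$ and $\nu\in\Omega$ put
$$
K_\nu(f,g)=\sum_\sigma M(\sigma\nu)\,[f,W_{\sigma\nu}]\,[\ov g,V_{\sigma\nu}] .
$$
For real $P$, the properties listed in 2.1 give
\begin{equation}
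K_\nu(D_Pf,g)=K_\nu(f,D_Pg)=P(\nu)K_\nu(f,g).
\tag{5.1}
\end{equation}
The real polynomials $P$ take real values on $\Omega$. They separate its points, since $\nu\in\Omega$ is determined by the
multiset $\{\nu_j^2\}$. The function $E$ is bounded above on $\Omega$, and each set $\{E\ge-C\}$ is bounded.

In the coordinates $t$ we have
$$
D=\Delta^{-1}\mathop{\rm div}\Delta\mathop{\rm grad}+\,(\text{a bounded function}),\qquad
\Delta=\omega\prod_j\cosh t_j .
$$
The weight $\Delta$ vanishes on the walls $t_i=t_j$, so the walls give no boundary terms in Green's formula. In particular,
$D$ is symmetric and bounded above on $\cS$.

\smallskip

{\sc Lemma 5.1.} {\it Let $\mathbf D$ be any self-adjoint extension of $D|_\cS$ that is bounded above. For every
bounded Borel function $h$,}
\begin{equation}
\int_\Omega h(E(\nu))\,K_\nu(f,g)\,d\nu=\gamma\,\langle h(\mathbf D)f,g\rangle .
\tag{5.2}
\end{equation}

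{\sc Proof.} We use the wave equation, following Chernoff \cite{Chf}. Let $f_u(x)$ be the right side of (1.8) with the
extra factor $\cos\bigl(u\sqrt{-E(\nu)}\bigr)$. By Proposition 1.1 it is smooth on $\R\times\R^N$ and symmetric in $x$. It solves
$$
\partial_u^2f_u=Df_u,\qquad f_0=\gamma f,\qquad \partial_uf_u\big|_{u=0}=0 .
$$
Let $e(u)$ be the integral of $\bigl(|\partial_uf_u|^2+|\mathop{\rm grad}f_u|^2+|f_u|^2\bigr)\Delta$ over a ball
$|t-t^0|<r-u$. Green's formula gives $e'\le Ce$. So the support of $f_u$ spreads with speed at most 1, and
$f_u\in\cS$. By uniqueness for the abstract wave equation, $f_u=\gamma\cos\bigl(u\sqrt{-\mathbf D}\bigr)f$.

This proves (5.2) for $h(E)=\cos(u\sqrt{-E})$. Integrating against Gaussians in $u$, we get it for $h(E)=e^{vE}$, $v>0$.
A finite measure on a half-line is determined by its Laplace transform, and the lemma follows. \hfill$\square$

\punkt{5.2. Positivity.}
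For almost all $\nu\in\Omega$, the numbers $(\sigma\nu,\one)$ are distinct and have the same real part. Then the $2^n$ functions
$V_{\sigma\nu}$ are linearly independent, by (2.4) and $F_\lambda(0)=1$. The same holds for the $W_{\sigma\nu}$. Since $M(\sigma\nu)\ne0$,
the form $K_\nu$ has rank $2^n$ for almost all $\nu$.

Suppose $\gamma=0$. By (5.1) and (5.2), $\int h(E)PK_\nu(f,g)\,d\nu=0$ for all $h\in C_c(\R)$ and all $P$. By the
Stone--Weierstrass theorem, $K_\nu(f,g)=0$ almost everywhere. Letting $f,g$ run over a countable dense subset of $C_c^\infty(X)$, we get
$K_\nu=0$, a contradiction. So $\gamma\ne0$.

Now (5.2) shows that $D|_\cS$ has only one self-adjoint extension bounded above. For a semibounded operator this
means essential self-adjointness.

Next, for $h\ge0$ in $C_c(\R)$ and real $P$,
$$
\gamma^{-1}\int_\Omega h(E)\,P^2\,K_\nu(f,f)\,d\nu=\langle h(\mathbf D)D_Pf,D_Pf\rangle\ge0 .
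$$
The squares $P^2$ approximate any nonnegative continuous function of the invariants $\sum_j\nu_j^{2r}$, $1\le r\le N$, uniformly on bounded
sets. So $\gamma^{-1}K_\nu$ is positive semidefinite for almost all $\nu$. In particular it is Hermitian.
Hence the $W_{\sigma\nu}$ and the $\ov{V_{\sigma\nu}}$ span the same space, and (1.9) defines a matrix $R$. We have
$$
K_\nu(f,g)=\sum_{\sigma,\sigma'}\ov{\widehat g_\sigma(\nu)}\,R_{\sigma\sigma'}(\nu)\,\widehat f_{\sigma'}(\nu).
$$
Since the rank is $2^n$, the matrix $\gamma^{-1}R$ is positive definite. For the moment, define $\mathcal H$ with
$\gamma^{-1}R$ in place of $R$. By (5.2) with $h=1$, the map $f\mapsto\widehat f$ extends to an isometry
$\mathcal U:L^2\to\mathcal H$.

\punkt{5.3. Surjectivity.}
Formula (5.2) says that $\mathcal U^*h(E)\,\mathcal U=h(\mathbf D)$. Applying it to $h$ and to $|h|^2$, we find
$\|h(E)\,\mathcal Uf-\mathcal Uh(\mathbf D)f\|^2=0$. Also $\widehat{D_Pf}=P\widehat f$, by 2.1. So the range of $\mathcal U$
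contains $h(E)P\widehat f$ for all $h\in C_c(\R)$, all $P$, and all $f\in C_c^\infty(X)$.

Let $\xi$ be orthogonal to the range. By the Stone--Weierstrass theorem, $\xi(\nu)$ is orthogonal to $\widehat f(\nu)$ for almost
all $\nu$. As $f$ runs over a countable dense set, the vectors $\widehat f(\nu)$ span $\C^{2^n}$, because the $V_{\sigma\nu}$ are
independent. So $\xi=0$, and $\mathcal U$ is unitary.

On components of positive dimension, the level sets of $E$ have measure zero. So the eigenvectors of $\mathbf D$ come
from the one-point components, that is, from the chains $c$ of length $N$. Each of them gives an orthogonal projection of rank one,
\begin{equation}
f\mapsto\gamma^{-1}M(c)\,[f,W_c]\,V_c .
\tag{5.3}
\end{equation}
Theorems 1.2, 1.3 and Corollary 1.4 will be proved once we show that $\gamma=1$.

\punkt{5.4. Evaluation of the constant.}
Since $\gamma$ is entire, we may assume $\beta\in\R$ and $\alpha>\frac12+kN$. The Cauchy form of the Selberg integral
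(see \cite{FW}, \S1) gives
\begin{equation}
[\psi,\psi]=\prod_{l=0}^{N-1}
\frac{2\pi\,\Gamma(k+kl)\,\Gamma(2\alpha-1-k(N-1+l))}{\Gamma(k)\,|\Gamma(\alpha-kl+i\beta)|^2}.
\tag{5.4}
\end{equation}
Thus $\psi\in L^2$. It is smooth and symmetric, and $D\psi=(\rho,\rho)\psi$. By essential self-adjointness, $\psi$ is an
eigenvector of $\mathbf D$.

Take the chain $c_j=\alpha-\frac12-k(j-1)$, $1\le j\le N$. It is a permutation of $-\rho$, and all $c_j>k$. By (1.5) and (1.6), every
$\nu\in\Omega$ has $\Re\nu_j^2\le c_j^2$, with equality for all $j$ only if $\nu=c$. So the eigenvalue $(\rho,\rho)$ is simple, and
$V_c$ is proportional to $\psi$. From (2.4) and $F_{\rho^A}\equiv1$ we get
$$
V_c=C_k\,e^{-N\pi\beta/2}\,\psi,\qquad W_c=C_k\,e^{N\pi\beta/2}\,\psi .
$$
The projection (5.3) fixes $\psi$. Hence $\gamma=C_k^2\,M(c)\,[\psi,\psi]$.

In (1.7) the products over $i$ telescope. The residue with $j=l+1$ equals
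$$
\frac{\Gamma(k+kl)\,|\Gamma(\alpha-kl+i\beta)|^2}{2\pi\,\Gamma(k)}\cdot
\frac{\Gamma(2\alpha-1-k(l-1))}{\Gamma(2\alpha-1-k(2l-1))\,\Gamma(2\alpha-1-2kl)} .
$$
The product of the second fractions over $l=0,\dots,N-1$ is $\prod_l\Gamma(2\alpha-1-k(N-1+l))^{-1}$. Comparing with (5.4), we get
$M(c)[\psi,\psi]=C_k^{-2}$. Thus $\gamma=1$, and all the statements of \S1 are proved. \hfill$\square$

\punkt{5.5. Remark on the matrix $R$.}
The inversion formula (1.8) and the spectral projections involve only the scalar density $M$. The matrix $R$ enters when one
passes from the basis $W_{\sigma\nu}$ to the basis $\ov{V_{\sigma\nu}}$. For $N=1$, Kummer's relations give
$$
W_z=T(z)^{-1}V_{-z}+\varkappa(z)V_z,\qquad
\varkappa(z)=\frac{\sin\pi\alpha\,\sinh\pi\beta}{\cos\pi z}-\frac{\cos\pi\alpha\,\cosh\pi\beta}{\sin\pi z},
$$
and therefore
$$
R(is)=\begin{pmatrix}1&T(is)\varkappa(is)\\ T(-is)\varkappa(-is)&1\end{pmatrix}.
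$$
For $N>1$ the matrix $R$ is determined by (1.9); we do not evaluate its individual entries in closed form.

\end{document}
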